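\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\ze}{\zeta}
\newcommand{\veps}{\varepsilon}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cc}{\mathscr{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MA}{MA}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sharp H\"older regularity of extremal functions]{Sharp H\"older regularity of Siciak-Zaharjuta extremal functions}
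\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that three properties of a compact subset of a compact Hermitian manifold are equivalent: H\"older continuity of its extremal function, the local H\"older continuity property, and regularity in the sense of Dinh, Ma and Nguyen. Earlier results assumed a uniform density in capacity, which turns out to be automatic. We obtain explicit exponents and show that they are optimal. For subsets of $\bR^n$ the three properties are equivalent to Markov's inequality. As an application, on a polarized manifold Fekete points of order $d$ equidistribute with speed $\sqrt{\log d/d}$ whenever the weighted extremal function is H\"older continuous. The power of $d$ is optimal.
\end{abstract}

\keywords{Siciak-Zaharjuta extremal function, H\"older continuity, capacity, Fekete points}

\maketitle

\section{Introduction}

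{\em Background.}
The extremal function of a compact set $E\subset\bC^n$ is
$$L_E=\sup\{u\in\cL:\ u\le0\text{ on }E\},$$
where $\cL$ consists of the plurisubharmonic (psh) functions with $u\le\log^+|z|+O(1)$; see \cite{Si81,Kl91}. The set has the {\em $\mu$-H\"older continuity property} ($\mu$-HCP), $0<\mu\le 1$, if $L_E\le C\dist(\cdot,E)^\mu$. Fat subanalytic sets have HCP by \cite{PP86}. Bialas-Ciez and Pierzcha\l a \cite{BP26} recently proved that HCP is equivalent to Markov's inequality $\|\nabla P\|_E\le C(\deg P)^m\|P\|_E$ for polynomials $P$, with some $C$ and $m$.

Let $(X,\om)$ be a connected compact Hermitian manifold of dimension $n$. For a nonempty compact set $K\subset X$ and a continuous weight $\phi$ put
$$V_{K,\phi}=\sup\{v\in PSH(X,\om):\ v\le\phi\text{ on }K\},\qquad V_K=V_{K,0}.$$
By a {\em chart} we mean holomorphic coordinates identifying an open subset of $X$ with a neighborhood of $B(0,4)$, where $B(a,r)$ is the closed Euclidean ball. The {\em core} of the chart is $\{|z|<1\}$. We write $\Cc^\al$ for $C^{0,\al}(X)$ if $0<\al\le1$ and for $C^{1,\al-1}(X)$ if $1<\al\le2$. Thus $\Cc^1$ is the Lipschitz class.

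\begin{defn}\label{defn:main}
(a) $K$ has {\em local $\mu$-HCP of order $q$} if it is covered by the cores of finitely many charts, in each of which
\begin{equation}\label{eq:lhcp}
L_{K\cap B(a,r)}(z)\le C\,\frac{|z-a|^\mu}{r^q},\qquad 0<r\le1,\quad |z-a|\le1,
\end{equation}
for all $a\in K$ in the core. Taking $|z-a|=2r$ shows that $q\ge\mu$.

(b) $K$ is {\em $(\Cc^\al,\Cc^{\al'})$-regular} if $\phi\mapsto V_{K,\phi}$ maps bounded subsets of $\Cc^\al$ to bounded subsets of $\Cc^{\al'}$.
\end{defn}

The first notion is due to N.~C.~Nguyen \cite{Ng24}; in the form above it is called weak local HCP in \cite{Ah26}. The second is due to Dinh, Ma and V.-A.~Nguyen \cite{DMN}. So far they have been related to $V_K$ only under an additional hypothesis, the {\em uniform density in capacity}:
\begin{equation}\label{eq:density}
\capa(K\cap B(a,r))\ge c\,r^{q_0}\qquad\text{for all } a\in K,\ 0<r<1.
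\end{equation}
Here $\capa(E)=\sup\{\int_E(\om+dd^cv)^n: v\in PSH(X,\om),\ 0\le v\le1\}$. For K\"ahler $X$, it is shown in \cite[Theorem~1.2]{Ng24} that local HCP is equivalent to the conjunction of \eqref{eq:density} and the H\"older continuity of $V_K$. It is also shown there that, if \eqref{eq:density} holds and $V_K,\phi\in\Cc^\mu$, then $V_{K,\phi}$ has exponent $\mu^2/(\mu+2+q_0)$. Ahn \cite{Ah26} extended these results to Hermitian manifolds, still assuming \eqref{eq:density}. From \eqref{eq:lhcp} he obtained the exponent $2\mu/(q+2)$ for $V_K$, improving the exponent $\mu^2/(q+1)$ of \cite{Ng24}.

\medskip
{\em Results.}
Our first theorem removes the hypothesis \eqref{eq:density}. In fact the capacity of $K\cap B(a,r)$ is automatically of the same order as that of the whole ball.

\begin{thm}\label{thm:direct}
Let $K\subset X$ be a non-pluripolar compact set with $V_K\in\Cc^\mu$, $0<\mu\le1$.
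\begin{itemize}
\item[(a)] For every chart there are $C,c>0$ such that for $a\in K$ in the core, $0<r\le1/2$ and $|z-a|\le1$,
$$L_{K\cap B(a,r)}(z)\le C\,\frac{\log(1/r)}{r^2}\,|z-a|^\mu,\qquad
\capa(K\cap B(a,r))\ge\frac{c}{(\log(1/r))^n}.$$
In particular $K$ has local $\mu$-HCP of every order $q>2$, and \eqref{eq:density} holds for every $q_0>0$.
\item[(b)] $K$ is $(\Cc^\al,\Cc^{\al\mu/2})$-regular for every $0<\al\le2$.
\end{itemize}
\end{thm}

In the converse direction the right exponent is the root of a quadratic equation.

\begin{thm}\label{thm:converse}
Let $K$ have local $\mu$-HCP of order $q>\mu$, and let $0<\al\le2$. Then $K$ is $(\Cc^\al,\Cc^\nu)$-regular, where
\begin{equation}\label{eq:nu}
\nu=\frac{\al+q-\sqrt{(\al+q)^2-4\al\mu}}{2}>\frac{\al\mu}{\al+q}.
\end{equation}
\end{thm}

The case $\al=2$, $\phi=0$ gives the exponent of $V_K$. If the order is $q=\mu$, we may apply the theorem with any larger order, and we get every exponent below $\min\{\al,\mu\}$. Together, the two theorems show that for every compact set $K$,
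$$V_K\text{ is H\"older}\iff K\text{ has local HCP}\iff K\text{ is }(\Cc^\al,\Cc^{\al'})\text{-regular for some }\al,\al'.$$
Their exponents cannot be improved.

\begin{thm}\label{thm:sharp}
Let $X$ be as above and $0<\mu\le1$.
\begin{itemize}
\item[(a)] There is a compact set $K$ with $V_K\in\Cc^\mu$ and the following two properties. The factor $r^{-2}\log(1/r)$ in Theorem~\ref{thm:direct}-(a) cannot be replaced by $o(r^{-2}\log(1/r))$. For each $0<\al\le2$ there is $\phi\in\Cc^\al$ such that $V_{K,\phi}\notin\Cc^\beta$ whenever $\al\mu/2<\beta\le1$.
\item[(b)] Let $n\ge2$, $q>\mu$ and $0<\al\le2$. There are a compact set $K$ with local $\mu$-HCP of order $q$ and a weight $\phi\in\Cc^\al$ such that $V_{K,\phi}\notin\Cc^\beta$ for all $\beta>\nu$. For $\al=2$ one can take $\phi=0$.
\end{itemize}
\end{thm}

For example, when $n\ge2$ the best exponent for $V_K$ that follows from local $1$-HCP of order $2$ is $2-\sqrt2$. The restriction $n\ge2$ is necessary (Remark~\ref{rmk:dim1}).

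In $\bC^n$ the classical HCP is weaker than the local one, as a circle together with its center shows. For real sets the two coincide. This is the H\"older counterpart of a theorem of Cegrell on $L$-regularity (see \cite[Remark~4.3]{Ng24}).

\begin{thm}\label{thm:real}
A compact set $K\subset\bR^n\subset\bP^n$ has $\mu$-HCP if and only if $V_K\in\Cc^\mu$. In that case $K$ is $(\Cc^\al,\Cc^{\al\mu})$-regular for every $0<\al<1$.
\end{thm}

By \cite{BP26}, the real compact sets which are regular in the sense of \cite{DMN} are therefore exactly those satisfying Markov's inequality. Particular classes of such sets were treated in \cite{Vu18,Ng24,AN24}.

Our last result concerns Fekete measures $\mu_d$ and the equilibrium measure $\mu_{\rm eq}$; the definitions are in Section~\ref{sec:fekete}. The convergence $\mu_d\to\mu_{\rm eq}$ was proved in \cite{BBW11}. For $K=X$ and a smooth weight of positive curvature, Lev and Ortega-Cerd\`a \cite{LO16} showed that the exact speed against Lipschitz functions is $d^{-1/2}$. For $(\Cc^\al,\Cc^{\al'})$-regular sets, \cite[Theorem~1.5]{DMN} gives $d^{-\beta}(\log d)^{3\beta}$ with $\beta=\al'/(24+12\al')\le1/36$. Wu \cite{Wu26} improved this for domains with $C^2$ boundary in Riemann surfaces.

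\begin{thm}\label{thm:fekete}
Let $X$ be projective and let $\om$ be the curvature form of a positive Hermitian line bundle. Let $K\subset X$ be a non-pluripolar compact set and $\phi$ a continuous function on $K$ such that $V_{K,\phi}$ is H\"older continuous. Then for all Fekete measures $\mu_d$ of $(K,\phi)$ of order $d\ge2$ and all Lipschitz functions $v$,
$$|\langle\mu_d-\mu_{\rm eq},v\rangle|\le C\,\|v\|_{\Cc^1}\sqrt{\frac{\log d}{d}}.$$
In particular this holds for the classical Fekete points of every compact set in $\bC^n$ with HCP.
\end{thm}

The speed does not depend on the H\"older exponent, and by \cite{LO16} the power of $d$ is optimal in this generality. We do not know whether the factor $\sqrt{\log d}$ is needed.

\medskip
{\em Organization.}
Section~\ref{sec:basic} contains two gluing lemmas and reduces H\"older continuity on $X$ to an estimate at the points of $K$. Theorems~\ref{thm:direct} and~\ref{thm:converse} are proved in Section~\ref{sec:holder}. Section~\ref{sec:sets} gives the examples for Theorem~\ref{thm:sharp} and treats real sets. Theorem~\ref{thm:fekete} is proved in Section~\ref{sec:fekete}.

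\section{Basic estimates for the extremal functions}\label{sec:basic}

We use $dd^c=\frac i\pi\partial\bar\partial$. A {\em competitor} for an extremal function is a member of the family defining it. The positive constants $C,c$ may change from line to line. They never depend on the points, radii or competitors under consideration.

If $K$ is non-pluripolar, then $V_K$ is bounded (\cite[Theorem~9.17]{GZ17}; see \cite[Section~2]{Ah26} for Hermitian $\om$). Hence $|V_{K,\phi}|\le\sup V_K+\sup_K|\phi|$, and the upper semicontinuous regularization $V_{K,\phi}^*$ is $\om$-psh.

\subsection{Two gluing lemmas}
Given a chart, fix $0<\veps_0\le1$ with $\veps_0\,dd^c|z|^2\le\om$ on $B(0,4)$. The first lemma is a form of the localization used in \cite{Sa16,Ng24}. The second is classical.

\begin{lem}\label{lem:glue}
Let $a$ be in the core, $0<r\le1$, and let $u\le r^2$ be psh in $\{|z-a|<r\}$. Then $\veps_0\max\{u-|z-a|^2,0\}$, extended by zero, is $\om$-psh on $X$.
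\end{lem}

\begin{proof}
The function $\max\{u,|z-a|^2\}$, extended by $|z-a|^2$ outside the ball, is psh. Subtract $|z-a|^2$ and multiply by $\veps_0$.
\end{proof}

\begin{lem}\label{lem:two}
Let $E\subset B(a,r)\subset\bC^n$ be compact and $m>0$. If $u\le m$ is psh in $\{|z-a|<2r\}$ and $u\le0$ on $E$, then $u\le mL_E/\log2$ in that ball.
\end{lem}

\begin{proof}
The function $\max\{(\log2)u/m,\ \log^+(|z-a|/r)\}$, extended by $\log(|z-a|/r)$ outside the ball, is a competitor for $L_E$.
\end{proof}

\subsection{An approximation lemma}
We need a variant of the Kiselman-Legendre transform of Demailly \cite{De94}. We use suprema over balls instead of averages, which gives the modulus of continuity directly, also in the Lipschitz case. The local pieces are patched as in \cite{BK07}. Put $M_tu(z)=\sup\{u(y):\dist(y,z)\le t\}$.

\begin{lem}\label{lem:kis}
There are $C_0>0$ and $0<\de_0<1$, depending only on $(X,\om)$, with the following property. Let $u\in PSH(X,\om)$ be bounded, $0<\de\le\de_0$, $b\ge\de$, and
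$$T(z)=\inf_{0<t<\de}\Big(M_tu(z)+b\log\frac\de t\Big).$$
Then there is $U\in PSH(X,(1+C_0b)\om)$ with $|U-T|\le C_0b$.
\end{lem}

\begin{proof}
Cover $X$ by the cores of finitely many charts, and work in $\{|z|<3\}$ in the $i$-th chart. Let $\xi\in\bC^n$, $|\xi|\le1$. By the Cauchy-Schwarz inequality, the pull-back of $\om$ under $(z,w)\mapsto z+w\xi$, where $w\in\bC$ and $|w|<\de$, is at most $(1+C\de)\om(z)+C\de^{-1}dd^c|w|^2$. Hence the upper semicontinuous function
$$\Phi(z,w)=\max_{|\xi|\le1}u(z+w\xi)+C\frac{|w|^2}\de+b\log\frac\de{|w|},\qquad0<|w|<\de,$$
satisfies $dd^c\Phi\ge-(1+C\de)\om(z)$. It does not depend on $\arg w$. By Kiselman's minimum principle \cite{Ki78}, $U_i=\inf_w\Phi(\cdot,w)$ is $(1+C\de)\om$-psh. These two steps do not require $d\om=0$. Indeed, near a point $z_0$ we may add a Hermitian quadratic form $Q(z)$ with $dd^cQ>(1+C\de)\om(z_0)$ and argue with psh functions, and $dd^cQ$ can be taken arbitrarily close to $(1+C\de)\om(z_0)$.

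Small Euclidean and Riemannian balls contain one another after dividing the radius by a fixed $\Lambda\ge1$. Replacing $t$ by $t/\Lambda$ increases $b\log(\de/t)$ by $b\log\Lambda$. As $|w|^2/\de\le b$, we get $|U_i-T|\le C_1b$.

Choose smooth $0\le\chi_i\le1$, equal to $1$ on the core and supported in $\{|z|<2\}$. Put $U=\max_i(U_i+3C_1b\chi_i)$, the maximum being taken over the terms defined at the given point. Where $\chi_i=0$, the $i$-th term is at most $T+C_1b$, whereas some other term is at least $T+2C_1b$. So $U$ is locally the maximum of a fixed family of these terms, and it has the required properties.
\end{proof}

The next statement refines Lemma~3.6 and Proposition~3.8 of \cite{Ng24}. The last step of its proof comes from \cite{DDGHKZ}.

\begin{prop}\label{prop:spread}
Let $K$ be a non-pluripolar compact set and $0<\gamma\le1$. Suppose that $|\phi|\le A$ on $K$ and
\begin{equation}\label{eq:onK}
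V_{K,\phi}(z)\le\phi(a)+A\dist(z,a)^\gamma,\qquad a\in K,\ z\in X.
\end{equation}
Then $\|V_{K,\phi}\|_{\Cc^\gamma}$ is bounded in terms of $X,\om,K,\gamma$ and $A$.
\end{prop}

As $V_{K,\phi}$ is bounded, it suffices to check \eqref{eq:onK} for $z$ within a fixed distance of $a$.

\begin{proof}
Write $V=V_{K,\phi}$, and note that $u=V^*$ also satisfies \eqref{eq:onK}. Apply Lemma~\ref{lem:kis} with $b=\de^\gamma$. We have $u\le T\le M_\de u$, so $T$ is uniformly bounded and $T\le\phi+Ab$ on $K$. The $\om$-psh function $U/(1+C_0b)$ differs from $T$ by at most $Cb$. By the definition of $V$, it follows that $T<V+C_2b$ on $X$.

Thus for each $z$ there is $0<t<\de$ with
$$M_tu(z)+b\log(\de/t)\le V(z)+C_2b.$$
Since $M_tu(z)\ge V(z)$, we have $t\ge e^{-C_2}\de$. Therefore $V(y)\le V(z)+C_2\de^\gamma$ whenever $\dist(y,z)\le e^{-C_2}\de$ and $\de\le\de_0$.
\end{proof}

\section{H\"older continuity of the extremal functions}\label{sec:holder}

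\subsection{Density in capacity is automatic}
The idea is that a local competitor loses half of its size between the radius $r$ and a power of $r$. As it grows at most logarithmically, its size must be $O(\log(1/r))$.

\begin{proof}[Proof of Theorem~\ref{thm:direct}-(a)]
We have $V_K(z)\le A|z-a|^\mu$ on $B(a,1)$. Put $E=K\cap B(a,r)$. Let $u\ge0$ be a competitor for $L_E$, and let $m(t)=\max_{B(a,t)}u$. Since $u\in\cL$ and $L_{B(a,s)}=\log^+(|z-a|/s)$,
\begin{equation}\label{eq:growth}
m(t)\le m(s)+\log(t/s),\qquad0<s<t.
\end{equation}
If $m(r)>0$, Lemma~\ref{lem:glue} applied to $r^2u/m(r)$ yields an $\om$-psh function vanishing on $K$. Thus $r^2u/m(r)\le|z-a|^2+V_K/\veps_0$ for $|z-a|<r$. With $C_1=1+A/\veps_0$ we get
\begin{equation}\label{eq:decay}
m(t)\le C_1m(r)\,t^\mu r^{-2},\qquad0<t<r,
\end{equation}
which is also true if $m(r)=0$.

Define $t_0<r$ by $C_1t_0^\mu=r^2/2$. Then \eqref{eq:growth} and \eqref{eq:decay} give $m(r)\le\frac12m(r)+\log(r/t_0)$. Hence
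$$m(r)\le m(1)\le2\log(r/t_0)+\log(1/r)\le M:=C\log(1/r).$$
For $t<r$ the first assertion now follows from \eqref{eq:decay}. For $r\le t\le1$ it follows from $m(t)\le M$ and $t^\mu r^{-2}\ge1$.

For the capacity we argue as in \cite{AT84}. We have $0\le L_E^*\le M$ on $\{|z-a|<1\}$. Apply Lemma~\ref{lem:glue} on this ball to $(1+L_E^*/M)/2$. The resulting function $v$ satisfies $0\le v\le1$. Near $B(a,1/2)$ the maximum defining $v$ is attained by its first entry, so $\om+dd^cv\ge\frac{\veps_0}{2M}dd^cL_E^*$ there. As $(dd^cL_E^*)^n$ is a probability measure on $E$, we get $\capa(E)\ge(\veps_0/2M)^n$.
\end{proof}

\subsection{Weighted extremal functions}

\begin{lem}\label{lem:weight}
Let $K$ be a non-pluripolar compact set, $0<\al\le2$ and $\|\phi\|_{\Cc^\al}\le A$. Then
$$V_{K,\phi}\le\phi+C\,V_K^{\al/2}\quad\text{on }X,$$
where $C$ depends only on $X,\om,K,\al$ and $A$.
\end{lem}

\begin{proof}
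Let $0<r\le1$. Split $\phi$ by a partition of unity and convolve each piece with a radial kernel at scale $r$. This gives a smooth $\phi_r$ with $|\phi_r-\phi|\le Cr^\al$ and $dd^c\phi_r\le Cr^{\al-2}\om$. If $v$ is a competitor for $V_{K,\phi}$, then $(v-\phi_r-Cr^\al)/(1+Cr^{\al-2})$ is a competitor for $V_K$. Therefore
$$V_{K,\phi}\le\phi+Cr^\al+Cr^{\al-2}V_K.$$
At a point $z$, take $r^2=\min\{1,V_K(z)\}$, or let $r\to0$ if $V_K(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:direct}-(b)]
Since $\al\mu/2\le\min\{\al,1\}$, Lemma~\ref{lem:weight} gives \eqref{eq:onK} with $\gamma=\al\mu/2$. Apply Proposition~\ref{prop:spread}.
\end{proof}

\subsection{From the local property to the global one}
The number $\nu$ in \eqref{eq:nu} is the smaller root of $x^2-(\al+q)x+\al\mu$. This polynomial is positive at $0$, and negative at $\al$ and at $\mu$ because $q>\mu$. So $0<\nu<\min\{\al,\mu\}$, and the equation can be written as
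\begin{equation}\label{eq:theta}
\mu-\nu=\te(q-\nu),\qquad\text{where }\te:=\nu/\al\in(0,1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By \eqref{eq:lhcp}, $K$ is non-pluripolar. Let $\|\phi\|_{\Cc^\al}\le A$, and let $a\in K$ lie in the core of one of the given charts. Let $\ell$ be the Taylor polynomial of $\phi$ at $a$, of degree $0$ if $\al\le1$ and of degree $1$ otherwise. It is pluriharmonic. For a competitor $v$ for $V_{K,\phi}$ and a suitable constant $C$, the function
$$u=\max\{v-\ell+C|z-a|^2,\,0\}$$
is psh and uniformly bounded near $B(a,2)$. Moreover $u\le C|z-a|^\al$ on $K\cap B(a,1)$. Put $m(t)=\max_{B(a,t)}u$. Lemma~\ref{lem:two}, applied to $u-Cr^\al$, and \eqref{eq:lhcp} give
\begin{equation}\label{eq:rec}
m(t)\le C_1r^\al+C_1m(2r)\,t^\mu r^{-q},\qquad0<t\le r\le1.
\end{equation}

Fix $\Lambda\ge1$ with $2^\nu C_1\Lambda^{\nu-q}\le1/2$. Put $t_1=\Lambda^{-1/\te}$ and $f(t)=t^{-\nu}m(t)$. For $t\le t_1$ take $r=\Lambda t^\te$ in \eqref{eq:rec}. By \eqref{eq:theta} the powers of $t$ cancel, and
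$$f(t)\le C_1\Lambda^\al+\tfrac12f(2\Lambda t^\te).$$
Here $2t\le2\Lambda t^\te\le2$. So after finitely many iterations the argument of $f$ lies in $(t_1,2]$, where $f\le t_1^{-\nu}m(2)$. It follows that $f\le2C_1\Lambda^\al+t_1^{-\nu}m(2)$ on $(0,2]$.

Thus $v(z)\le\phi(a)+C|z-a|^\nu$ on $B(a,2)$, uniformly in $v$, $a$ and $\phi$. Proposition~\ref{prop:spread} completes the proof.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:direct}-(a) uses its hypothesis at the point $a$ only. So does the last proof, apart from the appeal to Proposition~\ref{prop:spread}. Hence $V_K$ is H\"older continuous at $a\in K$ if and only if \eqref{eq:lhcp} holds at $a$ for some $\mu$ and $q$. This removes the density hypothesis from the pointwise part of \cite[Theorem~1.2]{Ah26} as well.
\end{remark}

\begin{remark}\label{rmk:dim1}
For $n=1$ the estimates at different scales can be added. Put $r_k=2^{-k}$ and $W=\sum_{k\ge1}r_k^\al\min\{1,L^*_{K\cap B(a,r_k)}\}$. This function is superharmonic off $K$, and $W\ge c|z-a|^\al$ on $B(a,1)$. By the maximum principle, the function $u$ above satisfies
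$$u\le CW\le C\sum_kr_k^\al\min\{1,|z-a|^\mu r_k^{-q}\}.$$
This yields the exponent $\mu\min\{1,\al/q\}>\nu$ if $\al\ne q$, and every exponent below $\mu$ if $\al=q$. So Theorem~\ref{thm:sharp}-(b) fails for $n=1$.
\end{remark}

\section{Regularity of compact sets}\label{sec:sets}

In the first two subsections we fix a chart and a smooth function $0\le\chi\le1$, equal to $1$ on $B(0,1)$ and supported in $\{|z|<2\}$. We often use the inequality $\log(1+x)\le x^\mu/\mu$ for $x\ge0$.

\subsection{Complements of spherical shells}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}-(a)]
For $j\ge1$ put
$$a_j=(2^{-j},0,\dots,0),\qquad r_j=2^{-j-2},\qquad\rho_j^\mu=\frac{r_j^2}{\log(1/r_j)}.$$
The balls $B(a_j,r_j)$ are disjoint. We have $\rho_j\le r_j^2$ and $\log(1/r_j)\le\log(r_j/\rho_j)\le Cj$. Let
$$S_j=\{\rho_j<|z-a_j|<r_j\},\qquad K=X\setminus\bigcup_jS_j.$$
For $\rho_j\le s\le r_j$ define
$$g_{j,\al}(s)=\rho_j^\al+(r_j^\al-\rho_j^\al)\frac{\log(s/\rho_j)}{\log(r_j/\rho_j)}-s^\al.$$

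Let $v$ be a competitor for $V_K$. The maximum of the psh function $v+C|z-a_j|^2$ on $\{|z-a_j|=s\}$ is convex in $\log s$. Hence $v\le Cg_{j,2}(|z-a_j|)$ on $S_j$. Now
$$g_{j,2}(s)\le r_j^2-s^2\le r_j-s,\qquad g_{j,2}(s)\le\rho_j^\mu\log(s/\rho_j)\le(s-\rho_j)^\mu/\mu.$$
So $V_K\le C\dist(\cdot,K)^\mu$, and $V_K\in\Cc^\mu$ by Proposition~\ref{prop:spread}.

Choose $z_j$ with $|z_j-a_j|=2\rho_j$. For $r=r_j/2$ we have $K\cap B(a_j,r)=B(a_j,\rho_j)$, whose extremal function equals $\log2$ at $z_j$. On the other hand, $r^{-2}\log(1/r)|z_j-a_j|^\mu$ is bounded in $j$. This proves the first property.

Next let $f_j=\chi\,|z-a_j|^\al$. Let $\tilde f_j$ be equal to $f_j+g_{j,\al}(|z-a_j|)$ on $S_j$ and to $f_j$ elsewhere. The $f_j$ are bounded in $\Cc^\al$. In the core, $\tilde f_j$ is an increasing convex function of $\log|z-a_j|$, since an arc of the graph of $x\mapsto e^{\al x}$ has been replaced by its chord. Hence $dd^c\tilde f_j\ge-C\om$ on $X$, uniformly in $j$. For small $\veps>0$ we get
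$$\phi=\veps\sum_jj^{-2}f_j\in\Cc^\al,\qquad v=\veps\sum_jj^{-2}\tilde f_j\in PSH(X,\om),$$
with $v=\phi$ on $K$. Thus $V_{K,\phi}-\phi$ vanishes on $K$, and for large $j$
$$(V_{K,\phi}-\phi)(z_j)\ge\veps j^{-2}g_{j,\al}(2\rho_j)\ge cj^{-3}r_j^\al\ge cj^{-3}\rho_j^{\al\mu/2}.$$
If $V_{K,\phi}\in\Cc^\beta$ with $\beta\le1$, the left side is $O(\rho_j^{\min\{\al,\beta\}})$. Since $\rho_j\le2^{-j}$ and $\al>\al\mu/2$, this forces $\beta\le\al\mu/2$.
\end{proof}

\subsection{A self-similar cylinder joined to a cusp}
The second example is built so that no choice of $r$ in \eqref{eq:rec} is better than $r\approx t^\te$. Write $D(x,r)$ for closed discs in $\bC$, and $D_r=D(0,r)$.

\begin{lem}\label{lem:planar}
Let $0<\nu<1$. There are a closed set $F\subset\bC$ containing $0$ and a continuous subharmonic function $g\ge0$ on $\bC$ such that:
\begin{itemize}
\item[(i)] $g=0$ on $F$, $g(\ze)\le C|\ze|^\nu$, and $\limsup_{\ze\to0}g(\ze)/|\ze|^\nu>0$;
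\item[(ii)] each $x\in F\setminus\{0\}$ lies in a closed disc of radius $c|x|$ contained in $F$;
\item[(iii)] $F$ misses the circle $\{|\ze|=R\}$ for some arbitrarily small $R>0$;
\item[(iv)] $L_{F\cap D_r}(\ze)\le C(|\ze|/r)^\nu$ for all $r>0$ and $\ze\in\bC$.
\end{itemize}
\end{lem}

\begin{proof}
For $\la>3$ and $\ze\ne0$ put
$$G(\ze)=\sum_{k\in\mathbb Z}\la^{k\nu}\log|1-\la^{-k}\ze|.$$
As $0<\nu<1$, this defines a harmonic function on $\bC\setminus\{0\}$ off the points $\la^k$, at which it tends to $-\infty$. It satisfies $G(\la\ze)=\la^\nu G(\ze)$. As $\la\to\infty$ we have $G(3)\to\log2$. Fix $\la$ with $G(3)>0$. Put $F=\{G\le0\}\cup\{0\}$ and $g=\max\{G,0\}$, with $g(0)=0$. Homogeneity gives (i). It also gives (iii), since $G(\ze)\ge G(|\ze|)$.

With $\ze=x+iy$ we have $\partial G/\partial y=y\sum_k\la^{k\nu}|\ze-\la^k|^{-2}$, so all critical points of $G$ are real. On the negative axis $\partial G/\partial x<0$. On $(\la^k,\la^{k+1})$ the function $G$ is concave, so its value at a critical point is at least $G(3\la^k)>0$. Hence $0$ is a regular value of $G$, and $F$ has smooth boundary away from the origin. This gives (ii) for points of modulus between $1$ and $\la$ by compactness, and in general by scaling.

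The set $F\cap D_3$ contains a disc, so its competitors are at most $C+\log^+|\ze|$. Also $g\ge G(3)$ on $\partial D_3$. The maximum principle in $\{|\ze|<3\}\setminus F$ gives $L_{F\cap D_3}\le Cg$ on $D_3$. Thus $L_{F\cap D_3}\le C|\ze|^\nu$ on $\bC$. Scaling by powers of $\la$ and monotonicity in $r$ give (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}-(b)]
Take $\nu,\te$ from \eqref{eq:theta} and $F,g$ from Lemma~\ref{lem:planar}. We may assume that $g\le|\ze|^\nu$, and that (ii) holds with a constant $c=c_0\le1/2$. Choose $R<1$ as in (iii), so small that
$$K=\big\{z\in D_R\times(D_{2R^\te})^{n-1}:\ z_1\in F\ \text{ or }\ |z_1|^\te\le|z_2|\big\}$$
lies in the core.

{\em The lower bound.} By Lemma~\ref{lem:glue}, $v=\veps_0\max\{g(z_1)-|z|^2,0\}$ extends by zero to an $\om$-psh function. On $K$ we have $g(z_1)\le|z_2|^\al$. So $v$ is a competitor for $V_{K,\phi}$ with $\phi=\chi|z|^\al$, and also with $\phi=0$ if $\al=2$. Since $V_{K,\phi}(0)=0$, property (i) shows that $V_{K,\phi}\notin\Cc^\beta$ for $\beta>\nu$.

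{\em The local property.} Let $a\in K$, $s=|a_1|$ and $0<t=|z-a|\le1$. Let $P$ be the closed polydisc with center $a$ and radius $r\le R$. By monotonicity it suffices to prove
\begin{equation}\label{eq:goal}
L_{K\cap P}(z)\le Ct^\mu r^{-q}.
\end{equation}
We use the product formula $L_{E_1\times\dots\times E_n}(z)=\max_jL_{E_j}(z_j)$ \cite[Proposition~5.9]{Si81}. We also use that a closed disc $\Delta\ni x$ of radius $\rho$ satisfies
\begin{equation}\label{eq:disc}
L_\Delta(\ze)\le\log(1+|\ze-x|/\rho)\le C(|\ze-x|/\rho)^\mu.
\end{equation}
Note that $(t/r)^\mu\le t^\mu r^{-q}$. For $j\ge3$ choose discs $\Delta_j\subset D_{2R^\te}$ of radius $r/2$ containing $a_j$. Put $\sigma=\max\{s,t\}$.

{\em Case 1: $r>4\sigma^\te$.} Put $A=\{r/2\le|\ze|\le2R^\te\}\cap D(a_2,r)$. Since $(2\sigma)^\te<r/2$ and $3\sigma<r$, the set $K\cap P$ contains $D_{2\sigma}\times A\times\prod_{j\ge3}\Delta_j$. Moreover $z_1\in D_{2\sigma}$. If $|a_2|\ge r/2$, then $a_2$ lies in a disc of radius $r/2$ contained in $A$. Otherwise $A$ contains $\partial D_{r/2}$, which has the same extremal function as the disc $D_{r/2}\ni a_2$. In both cases \eqref{eq:disc} gives \eqref{eq:goal}.

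{\em Case 2: $r\le4\sigma^\te$.} Let $E=F\cap D_R$ if $|a_2|<s^\te$, and $E=(F\cap D_R)\cup D_s$ otherwise. Then $a_1\in E$. There is a disc $\Delta_2\ni a_2$ of radius $r/2$ with $E\times\prod_{j\ge2}\Delta_j\subset K$; in the second alternative we take it inside $\{s^\te\le|\ze|\le2R^\te\}$. It remains to estimate $L_{E'}(z_1)$, where $E'=E\cap D(a_1,r)$. If $s>0$, then by (ii) and the choice of $R$ the set $E$ contains a disc $\Delta\ni a_1$ of radius $c_0s$.

If $r\le4s$, shrinking $\Delta$ towards $a_1$ gives a disc of radius $c_0r/4$ in $E'$ that contains $a_1$. Then \eqref{eq:disc} applies.

If $r>4s$, then $E'\supset F\cap D_{r/2}$, so $L_{E'}(\ze)\le C(|\ze|/r)^\nu$ by (iv). For $t\ge c_0s$ this gives $L_{E'}(z_1)\le C(t/r)^\nu$. For $t<c_0s$, note that $\Delta\subset E'$ and that $L_{E'}\le C(s/r)^\nu$ on the concentric disc of twice the radius. Lemma~\ref{lem:two} and \eqref{eq:disc} then give $L_{E'}(z_1)\le C(s/r)^\nu(t/s)^\mu$. In either case, by \eqref{eq:theta},
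$$L_{E'}(z_1)\le C\Big(\frac\sigma r\Big)^\nu\Big(\frac t\sigma\Big)^\mu=C\,\frac{t^\mu}{r^q}\Big(\frac r{\sigma^\te}\Big)^{q-\nu}\le C\,\frac{t^\mu}{r^q}.$$
This proves \eqref{eq:goal}.
\end{proof}

\subsection{Real sets}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Here $\om=\frac12dd^c\log(1+|z|^2)$ on $\bC^n$. If $V_K\in\Cc^\mu$, then Theorem~\ref{thm:direct}-(a) with $r=1/2$ shows that $K$ has $\mu$-HCP.

Conversely, let $K\subset B(0,R)$, $R\ge1$, have $\mu$-HCP. Then $K$ is non-pluripolar. Write $z=x+iy$. We have $\om\le\frac12dd^c|z|^2=dd^c|y|^2$. So for a competitor $v$ for $V_K$, the function $v+|y|^2$ is psh, nonpositive on $K$, and uniformly bounded above on $B(0,2R)$. Lemma~\ref{lem:two} gives $V_K\le CL_K$ near $K$, and Proposition~\ref{prop:spread} gives $V_K\in\Cc^\mu$.

Now let $0<\al<1$ and $0<r\le1$. For $\ze=\xi+i\eta\in\bC$ put
$$\psi(\ze)=\al r^{\al-1}|\eta|-\operatorname{Re}\,(r+|\eta|-i\xi)^\al.$$
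This function is continuous, even in $\eta$, and harmonic off $\bR$. Its derivative in $\eta$ at $\eta=0^+$ is $\al r^{\al-1}-\al\operatorname{Re}(r-i\xi)^{\al-1}\ge0$, so it is subharmonic. Moreover,
$$\psi(\xi)\le-\cos(\pi\al/2)|\xi|^\al,\qquad-(r+|\ze|)^\al\le\psi(\ze)\le r^{\al-1}|\ze|.$$
Let $\|\phi\|_{\Cc^\al}\le A$ and $a\in K$, and let $v$ be a competitor for $V_{K,\phi}$. For a suitable $C_1$ independent of $r$, the psh function
$$v-\phi(a)+|y|^2+C_1\sum_j\psi(z_j-a_j)$$
is nonpositive on $K$ and at most $Cr^{\al-1}$ on $B(0,2R)$. By Lemma~\ref{lem:two}, for $0<t=|z-a|<1$,
$$v(z)\le\phi(a)+C(r+t)^\al+Cr^{\al-1}t^\mu.$$
The choice $r=t^\mu$ gives \eqref{eq:onK} with $\gamma=\al\mu$.
\end{proof}

\section{Application to the equidistribution of Fekete points}\label{sec:fekete}

Let $\bL\to X$ be a Hermitian line bundle whose curvature form is the K\"ahler form $\om$. Thus $\frac1d\log|s|$ is $\om$-psh for each nonzero $s\in H^0(X,\bL^d)$. Put $\mathsf V=\int_X\om^n$. Let $s_1,\dots,s_N$ be a basis of $H^0(X,\bL^d)$, where
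\begin{equation}\label{eq:RR}
N=N_d=\mathsf Vd^n/n!+O(d^{n-1}).
\end{equation}
It is enough to consider large $d$, so we assume $N\ge1$. A {\em Fekete configuration} of $(K,\phi)$ is a point $(x_1,\dots,x_N)$ at which $|\det(s_i(x_j))|e^{-d\sum\phi(x_j)}$ attains its maximum over $K^N$. Its {\em Fekete measure} is $\mu_d=\frac1N\sum\de_{x_j}$.

For bounded $w\in PSH(X,\om)$ write $\om_w=\om+dd^cw$ and
$$\MA(w)=\frac{\om_w^n}{\mathsf V},\qquad\cE(w)=\frac1{(n+1)\mathsf V}\sum_{j=0}^n\int_Xw\,\om_w^j\wedge\om^{n-j}.$$
The equilibrium measure is $\mu_{\rm eq}=\MA(V_{K,\phi}^*)$. For $u\in C^0(X)$ put $Pu=V_{X,u}$ and
$$\cD_d(u)=-\frac1{dN}\log\max_{X^N}\Big(|\det(s_i(x_j))|\,e^{-d\sum u(x_j)}\Big).$$
We use three facts from \cite{BB10}. First, $Pu$ is a bounded $\om$-psh function, and $Pu=u$ almost everywhere for $\MA(Pu)$. Second, $\cE$ is concave, so that $\cE(w)-\cE(w')\ge\int(w-w')\MA(w)$. Third, by Theorem~A and Corollary~A there,
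\begin{equation}\label{eq:BB}
\lim_{d\to\infty}\big(\cD_d(u)-\cD_d(0)\big)=\cE(Pu).
\end{equation}
We follow the variational method of \cite{BBW11}, which was first made quantitative in \cite{DMN}. The main new ingredient is the following speed in \eqref{eq:BB}.

\begin{thm}\label{thm:BB}
Let $0<\gamma\le1$ and $\|u\|_{\Cc^\gamma}\le A$. Then for $d\ge2$,
$$|\cD_d(u)-\cD_d(0)-\cE(Pu)|\le C\,\frac{\log d}d,$$
where $C$ depends only on $X$, the Hermitian bundle $\bL$, $\gamma$ and $A$.
\end{thm}

\subsection{Volumes of balls of sections}
We argue by induction on the dimension, filtering sections by their order of vanishing along a divisor. This is in the spirit of the Chebyshev constants of \cite{Za75,WN14} and of the proof of the arithmetic Hilbert-Samuel theorem in \cite{AB95}. To keep the induction free of regularity assumptions, we prove only an upper bound for sup-norm balls and only a lower bound for $L^2$ balls.

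Let $Y\subset X$ be a closed complex submanifold of pure dimension $m\ge0$, not necessarily connected. Put $H_k(Y)=H^0(Y,\bL^k)$. For a bounded Borel function $u$ on $Y$ and $s\in H_k(Y)$ set
$$\|s\|_{\infty,u}=\sup_Y|s|e^{-ku},\qquad\|s\|_{2,u}^2=\int_Y|s|^2e^{-2ku}\om^m,$$
with the counting measure if $m=0$. Given a Haar measure on $H_k(Y)$, let $\Lambda^\infty_k(Y,u)$ and $\Lambda_k^2(Y,u)$ be $\frac12\log\vol$ of the unit balls of these two norms. Put $e_0(k)=1$, and $e_m(k)=k^m\log(2k)$ for $m\ge1$.

We need the Ohsawa-Takegoshi-Manivel theorem in the following standard form (see \cite{De00,Hi12}). Let $Z\subset Y$ be a smooth hypersurface. There are an integer $\kappa$ and a constant $C$ such that, for all $k\ge\kappa$ and all bounded $w\in PSH(Y,\om)$, each $f\in H_k(Z)$ has an extension $S\in H_k(Y)$ with
\begin{equation}\label{eq:OT}
\int_Y|S|^2e^{-2(k-\kappa)w}\om^m\le C\int_Z|f|^2e^{-2(k-\kappa)w}\om^{m-1}.
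\end{equation}
Indeed, the weighted metric on $\bL^k$ has curvature at least $\kappa\om$, and any sufficiently large $\kappa$ will do. The case of bounded $w$ follows from the smooth case by decreasing approximation \cite{BK07}.

\begin{prop}\label{prop:vol}
For each $Y$ there are Haar measures on the spaces $H_d(Y)$, a constant $C$, and a nondecreasing functional $I_Y\ge0$ on nonnegative bounded Borel functions, with the following property. If $M\ge1$, $0\le u\le M$ and $d\ge1$, then $I_Y(u)\le CM$ and
\begin{align*}
\Lambda_d^\infty(Y,u)&\le d^{m+1}I_Y(u)+CMe_m(d),\\
\Lambda_d^2(Y,u)&\ge d^{m+1}I_Y(u)-CMe_m(d).
\end{align*}
\end{prop}

\begin{proof}
For $m=0$ take the Lebesgue measure given by the metric of $\bL$, and $I_Y(u)=\sum_{y\in Y}u(y)$.

Let $m\ge1$. By Bertini's theorem there are $p\ge1$ and $\sigma\in H_p(Y)$ with $|\sigma|\le1$ whose divisor $Z$ is smooth and reduced. The proposition holds for $Z$ by induction. Put $\ell=\frac1p\log|\sigma|\le0$, and fix $\kappa>p$ as in \eqref{eq:OT}.

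{\em Step 1: envelopes.} For $0<\tau\le1$ let
$$u_\tau=\big(\sup\{w\in PSH(Y,\om):\ \tau w+(1-\tau)\ell\le u\text{ on }Y\setminus Z\}\big)^*.$$
The function $0$ is a competitor. Fix an open set $O\Subset Y\setminus Z$ meeting every component of $Y$. Each competitor is at most $CM/\tau$ on $O$, and $\sup_Yw\le\sup_Ow+C$ for all $\om$-psh $w$. Hence $u_\tau$ is $\om$-psh, and
\begin{equation}\label{eq:utau}
0\le u_\tau\le CM/\tau,\qquad\tau u_\tau+(1-\tau)\ell\le u\quad\text{a.e. on }Y.
\end{equation}
Since $u\ge0\ge\ell$, the function $u_\tau$ is nonincreasing in $\tau$. It is also nondecreasing in $u$. Define
$$h(\tau)=\tau^mI_Z(u_\tau|_Z),\qquad I_Y(u)=\frac1p\int_0^1h(\tau)\,d\tau.$$
Then $0\le h\le CM$, so $0\le I_Y(u)\le CM$, and $I_Y$ is nondecreasing. On $[2^{-i-1},2^{-i}]$ the function $h$ is a product of two nonnegative monotone functions, bounded by $2^{-im}$ and $CM2^i$ respectively. So its variation there is at most $CM$, and its variation on $[1/d,1]$ is at most $CM\log(2d)$.

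Put $k_j=d-pj$ and $\tau_j=k_j/d$. Let $J\ge0$ be the first index with $k_J<\kappa$; then $k_J\ge1$. Comparing a Riemann sum with the integral over $[\tau_J,1]$, and using $h\le CM$ on $(0,\tau_J]$, we get
\begin{equation}\label{eq:riemann}
\Big|\sum_{j<J}k_j^mI_Z(u_{\tau_j})-d^{m+1}I_Y(u)\Big|=d^m\Big|\sum_{j<J}h(\tau_j)-\frac dp\int_0^1h\Big|\le CMe_m(d).
\end{equation}

{\em Step 2: the filtration.} Let $W_j=\sigma^jH_{k_j}(Y)$, so that $H_d(Y)=W_0\supset\dots\supset W_J$. For $j<J$ the map
$$\pi_j:W_j\to H_{k_j}(Z),\qquad\sigma^jS\mapsto S|_Z,$$
is onto by \eqref{eq:OT}, and its kernel is $W_{j+1}$. Fix arbitrary Haar measures on the finitely many spaces $H_k(Y)$ with $1\le k<\kappa$. Give $H_d(Y)$ the product of the measures on its graded pieces, which are $H_{k_j}(Z)$ for $j<J$, and $W_J\simeq H_{k_J}(Y)$.

{\em Step 3: the upper bound.} Let $B$ be the unit ball of $\|\cdot\|_{\infty,u}$. If $\sigma^jS\in B$, then $\max\{k_j^{-1}\log|S|,0\}$ is a competitor for $u_{\tau_j}$. Hence $|S|\le e^{k_ju_{\tau_j}}$ on $Y$. For $j<J$ this shows that $\pi_j(B\cap W_j)$ lies in the unit ball of $\|\cdot\|_{\infty,u_{\tau_j}}$. For $j=J$ it gives $|S|\le e^{CMd}$.

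By the Brunn-Minkowski inequality, among parallel sections of a symmetric convex body the central one has the largest volume. So Fubini's theorem gives
$$\vol(B\cap W_j)\le\vol(\pi_j(B\cap W_j))\vol(B\cap W_{j+1}).$$
Since $\dim W_J$ is bounded, we obtain
\begin{equation}\label{eq:up}
\Lambda_d^\infty(Y,u)\le\sum_{j<J}\Lambda_{k_j}^\infty(Z,u_{\tau_j})+CMd.
\end{equation}

{\em Step 4: the lower bound.} Let $j<J$, $k=k_j$, $\tau=\tau_j$ and $f\in H_k(Z)$. Extend $f$ to $S$ by \eqref{eq:OT} with $w=u_\tau$. By \eqref{eq:utau},
$$\|\sigma^jS\|_{2,u}^2\le\int_Y|S|^2e^{-2ku_\tau}\om^m\le Ce^{2\kappa\sup u_\tau}\|f\|_{2,u_\tau}^2.$$
So the quotient norm of $f$ is at most $e^{CMd/k}\|f\|_{2,u_\tau}$. On $W_J$ we have $\|\sigma^JS\|_{2,u}\le\|S\|_{2,0}$.

Split the filtration orthogonally for $\|\cdot\|_{2,u}$. There are at most $d+1$ summands, so the unit ball contains the product of their balls of radius $1/(d+1)$. We have $\dim H_d(Y)\le Cd^m$ and $\dim H_k(Z)\le Ce_{m-1}(k)$. Therefore
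\begin{equation}\label{eq:low}
\Lambda_d^2(Y,u)\ge\sum_{j<J}\Big(\Lambda_{k_j}^2(Z,u_{\tau_j})-C\frac{Md}{k_j}e_{m-1}(k_j)\Big)-Ce_m(d).
\end{equation}

Finally, apply the induction hypothesis in \eqref{eq:up} and \eqref{eq:low}, with $CMd/k_j$ in place of $M$. The errors add up to at most
$$CMd\sum_{k=1}^d\frac{e_{m-1}(k)}k\le CMe_m(d),$$
both for $m=1$ and for $m\ge2$. The main terms are given by \eqref{eq:riemann}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BB}]
Adding a constant to $u$ adds the same constant to $\cD_d(u)$ and to $\cE(Pu)$. So we may assume $u\ge0$. On a ball of radius $d^{-1/\gamma}$, both $u$ and a local potential of $\om$ oscillate by $O(1/d)$. The sub-mean value inequality therefore gives $\|s\|_{\infty,u}\le Cd^{n/\gamma}\|s\|_{2,u}$. Hence $\Lambda_d^2(X,u)\le\Lambda_d^\infty(X,u)+Cd^n\log d$, and Proposition~\ref{prop:vol} yields
\begin{equation}\label{eq:two-sided}
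\Lambda_d^\infty(X,u)=d^{n+1}I_X(u)+O(d^n\log d).
\end{equation}

Let $(x_j)$ realize the maximum in $\cD_d(u)$. Using unit vectors in the fibers, consider the map $s\mapsto(s(x_j)e^{-du(x_j)})_j\in\bC^N$. Its determinant in the basis $(s_i)$ has modulus $e^{-dN\cD_d(u)}$. By Cramer's rule and maximality, the preimages of the standard basis vectors satisfy $\|\cdot\|_{\infty,u}\le1$. So the image of the unit ball of $\|\cdot\|_{\infty,u}$ lies between the polydiscs of radii $1/N$ and $1$. Thus
$$\Lambda_d^\infty(X,u)=dN\cD_d(u)+c_d+O(N\log N),$$
where $c_d$ does not depend on $u$. Subtract the same formula for $u=0$, and use \eqref{eq:two-sided} and \eqref{eq:RR}. We get
$$\cD_d(u)-\cD_d(0)=\frac{n!}{\mathsf V}\big(I_X(u)-I_X(0)\big)+O\Big(\frac{\log d}d\Big).$$
By \eqref{eq:BB}, the constant term equals $\cE(Pu)$.
\end{proof}

\subsection{Speed of convergence}
The next lemma quantifies the differentiability of $\cE\circ P$ proved in \cite{BB10}. Uniform estimates of a similar kind appear in the work of Boucksom and Jonsson \cite{BJ22}. What matters here is that only first derivatives of $v$ occur.

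\begin{lem}\label{lem:quad}
There is $C=C(X,\om)$ such that for all continuous $u\in PSH(X,\om)$ and all smooth $v$,
$$\cE(P(u+v))\ge\cE(u)+\int_Xv\MA(u)-C\|\nabla v\|_\infty^2.$$
\end{lem}

\begin{proof}
Put $w=P(u+v)$ and $\Theta=\mathsf V^{-1}\sum_{j=0}^{n-1}\om_u^j\wedge\om_w^{n-1-j}$. Then $\MA(u)-\MA(w)=dd^c(u-w)\wedge\Theta$ and $\int\om\wedge\Theta=n$. We have $w-u\le v$, with equality $\MA(w)$-almost everywhere. Hence
\begin{align*}
Q:=\int d(w-u)\wedge d^c(w-u)\wedge\Theta&=\int(w-u)\big(\MA(u)-\MA(w)\big)\\
&\le\int v\,\big(\MA(u)-\MA(w)\big)=:R.
\end{align*}
By integration by parts and the Cauchy-Schwarz inequality,
$$R=\int dv\wedge d^c(w-u)\wedge\Theta\le C\|\nabla v\|_\infty Q^{1/2}.$$
As $0\le Q\le R$, this gives $R\le C\|\nabla v\|_\infty^2$. Finally, by concavity,
$$\cE(w)-\cE(u)\ge\int(w-u)\MA(w)=\int v\MA(w)=\int v\MA(u)-R.$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fekete}]
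The function $u=V_{K,\phi}$ is H\"older continuous and $\om$-psh, and $u\le\phi$ on $K$. By the definition of $u$, every $s\in H^0(X,\bL^d)$ satisfies $\sup_X|s|e^{-du}=\sup_K|s|e^{-d\phi}$. Apply this to the determinant in each variable in turn. It shows that a Fekete configuration of $(K,\phi)$ also realizes the maximum in $\cD_d(u)$. Evaluating at this configuration gives
$$\cD_d(u+tv)\le\cD_d(u)+t\langle\mu_d,v\rangle.$$

By approximation we may assume that $v$ is real and smooth, with $\|v\|_{\Cc^1}\le1$. For $|t|\le1$ the functions $u+tv$ are bounded in a fixed H\"older space. Lemma~\ref{lem:quad} and Theorem~\ref{thm:BB} give
$$t\langle\mu_{\rm eq},v\rangle-Ct^2\le\cE(P(u+tv))-\cE(u)\le t\langle\mu_d,v\rangle+C\frac{\log d}d.$$
The estimate follows on taking $t=\pm\sqrt{\log d/d}$.

The classical Fekete points of $K\subset\bC^n$ correspond to $X=\bP^n$, $\bL=\mathcal O(1)$ and $\phi=-\frac12\log(1+|z|^2)$. In that case $V_{K,\phi}=L_K+\phi$ on $\bC^n$. If $K$ has $\mu$-HCP, then \eqref{eq:onK} holds with $\gamma=\mu$. So $V_{K,\phi}$ is H\"older continuous on $\bP^n$ by Proposition~\ref{prop:spread}.
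\end{proof}

Combining Theorem~\ref{thm:fekete} with Theorem~\ref{thm:direct}-(b), and with \cite{BP26}, we obtain the following.

\begin{cor}
The estimate of Theorem~\ref{thm:fekete} holds for every H\"older continuous weight as soon as $V_K$ is H\"older continuous. It also holds for the classical Fekete points of every compact set in $\bC^n$ that satisfies Markov's inequality.
\end{cor}

\end{document}
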